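\documentclass[final,12pt]{elsarticle}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\bthin}{bthin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Trans}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gd}{\mathcal{G}_d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}}{\hfill $\Box$ \medskip}

\begin{document}

\begin{frontmatter}

\title{On the isomorphism problem for graphs of bounded thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interval graphs are the graphs of thinness one, and their isomorphism
problem has been known to be polynomial since 1979. We prove that
isomorphism of $n$-vertex graphs of thinness $k$ can be decided in time
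$n^{k^{O(1)}}$. The algorithm is deterministic and needs no
representation of the graphs. It remains polynomial when a tree-like
relaxation of thinness is bounded, so that a single proof also covers
graphs of bounded clique-width and rooted directed path graphs. We
further show that every nonabelian composition factor of the
automorphism group of a $k$-thin graph is alternating or has order
bounded in terms of $k$. Finally, we show that no fixed dimension of the
Weisfeiler--Leman algorithm solves the problem, even for colored graphs
of bounded proper thinness.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Call a graph \emph{$k$-thin} when its vertices can be linearly ordered
and divided into $k$ classes so that, whenever $u<v<w$ and $u,v$ lie in
one class, $w$ is adjacent to $v$ if it is adjacent to $u$. The least
such $k$ is the \emph{thinness} $\thin(G)$, a parameter due to Mannino,
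Oriolo, Ricci and Chandran~\cite{MORC}. Thinness one characterizes
interval graphs. Imposing the condition also on the reverse order gives
the \emph{proper thinness} of Bonomo and de Estrada~\cite{BE}.

The main algorithmic question about these parameters is which of the
good properties of interval graphs survive when they are bounded.
In~\cite{BE} a large family of optimization problems is solved by
dynamic programming, provided that the order and the classes are part of
the input. Computing the thinness was later proved NP-hard by
Shitov~\cite{Shitov}.

We consider here graph isomorphism, one of the classical problems that
are easy on interval graphs~\cite{LB}. For general graphs it can be
solved in quasipolynomial time~\cite{Babai,HJ}, and no polynomial
algorithm is known. Several subclasses of bounded thinness have been
treated separately. Graphs of bounded pathwidth are covered by the
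algorithms for treewidth~\cite{Bod,LPPS}. Chordal graphs of bounded
leafage, whose thinness is bounded~\cite{BBKMP}, were handled by Arvind,
Nedela, Ponomarenko and Zeman~\cite{ANPZ} and by A\u{g}ao\u{g}lu
\c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH}. To our knowledge,
no polynomial algorithm was known for $k$-thin graphs or proper $k$-thin
graphs for any $k\geq 2$, even with the representations given.

We prove that \emph{for every fixed $k$, isomorphism of $k$-thin graphs
can be decided in polynomial time, without a representation}
(Theorem~\ref{thm:main}). This includes the graphs of bounded
simultaneous interval number, as their thinness is bounded~\cite{si}.
The proof works for a more general parameter, which we call \emph{branch
thinness}. It is bounded on graphs of bounded clique-width and on rooted
directed path graphs, two families of unbounded thinness. So we also
recover the polynomiality results of Grohe and Schweitzer~\cite{GS} and
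of Babel, Ponomarenko and Tinhofer~\cite{BPT}, although with worse
running times.

The main new ingredient is a structural statement
(Theorem~\ref{thm:structure}). A colored graph of bounded branch
thinness either falls apart into pieces that interact only through their
colors, or has a color class that can be split by counting, or has a
canonical eigenspace of bounded dimension. The symmetries of such an
eigenspace form a group to which the methods of Luks~\cite{Luks} apply.
Several of the surrounding ideas come from earlier work. Splitting a
graph after complementing between color classes appears
in~\cite{Goldberg,GN}. Small eigenspaces were used by Babai, Grigoryev
and Mount~\cite{BGM}, who assume that \emph{all} eigenspaces of the
adjacency matrix are small. Our way of bounding a multiplicity by a
trace is the one used by Gowers~\cite{Gowers}. The alternation between
refining under a restricted group and recursing on components follows
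Neuen~\cite{Neuen} and Grohe, Neuen and Wiebking~\cite{GNW}.

Section~\ref{sec:def} contains the definitions and compares branch
thinness with the classes above. In Section~\ref{sec:structure} we prove
the structural theorem. Section~\ref{sec:groups} provides the
subroutines on permutation groups, and Section~\ref{sec:algo} gives the
algorithm and describes the automorphism groups. In
Section~\ref{sec:limits} we show that the Weisfeiler--Leman algorithm
cannot replace ours, and we discuss the neighboring width parameters for
which the problem is as hard as in general.

\section{Definitions and basic results}\label{sec:def}

Graphs are finite and simple. We write $V=V(G)$ and $n=|V|$, and we use
$N_G(v)$ and $d_G(u,v)$ for open neighborhoods and distances. For a
nonempty set $X$, let $\mu_X(A)=|A\cap X|/|X|$.

A \emph{layout} of $G$ is a rooted binary tree with leaf set $V$. A
\emph{branch} is the set of leaves below a node. The layout is
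\emph{linear} if every internal node has a leaf as a child, that is, if
the branches are the singletons and the final segments of an ordering of
$V$. For a branch $S$ and $x,x'\notin S$, write $x\preceq_S x'$ if
\begin{enumerate}[(i)]
\item every branch containing $S\cup\{x\}$ contains $x'$, and
\item $N_G(x)\cap S\subseteq N_G(x')\cap S$.
\end{enumerate}
Condition (i) says that $x'$ is at least as close to $S$ as $x$ is, and
by itself it defines a total preorder. An \emph{$S$-chain} is a subset
of $V\setminus S$ whose vertices are pairwise comparable under
$\preceq_S$. The layout has \emph{width at most $k$} if, for every
branch $S$, the set $V\setminus S$ is a union of $k$ $S$-chains. The
\emph{branch thinness} $\bthin(G)$ is the least $k\geq1$ for which such
a layout exists. Thus the order in the definition of thinness becomes a
tree, and the classes may depend on the cut.

The restriction of a layout to an induced subgraph $G[U]$ has as
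branches the nonempty sets $S\cap U$. Restricting does not increase the
width, and it keeps a linear layout linear.

\begin{proposition}\label{prop:classes}
\begin{enumerate}[(1)]
\item A $k$-thin graph has a linear layout of width at most $\max\{2,k\}$.
\item A graph of rank-width $w$ has branch thinness at most $2^w$.
\item A rooted directed path graph has branch thinness at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Vertices outside $S$ with the same neighborhood in $S$ always form an
$S$-chain. In particular, two chains suffice when $|S|=1$.

(1) Use the order of a $k$-thin representation. If $S$ is a final
segment, the part of each class outside $S$ is an $S$-chain.

(2) Root a rank decomposition of width $w$ by subdividing an edge. For
every branch $S$, the adjacency matrix between $V\setminus S$ and $S$
has rank at most $w$ over $\mathbb F_2$, so it has at most $2^w$
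distinct rows.

(3) The vertices are vertical paths of a rooted tree, adjacent when they
meet. Attach each vertex as a new leaf to the lowest node of its path,
expand the nodes with more than two children into binary trees, and
remove superfluous nodes. For a branch $S$ there is an original node $t$
such that $S$ consists of some vertices attached to $t$ and of all those
attached within some child subtrees of $t$. For $x\notin S$, let $a(x)$
be the lowest common ancestor of $t$ and the lowest node of $x$. Then
$x$ meets $y\in S$ if and only if both paths contain $a(x)$. So the
vertices $x$ that contain $a(x)$ form an $S$-chain, and the others have
no neighbor in $S$.
\end{proof}

Rank-width is at most clique-width~\cite{OS}. Hence item (2) applies to
all classes of bounded clique-width, and so to those of bounded
treewidth.

\medskip

A \emph{coloring} is an arbitrary map $\chi\colon V\to\Omega$; adjacent
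vertices may have the same color. The nonempty sets $\chi^{-1}(a)$ are
its \emph{cells}. A pair of cells $X,Y$, possibly equal, is \emph{heavy}
if more than half of the pairs $(x,y)\in X\times Y$ with $x\neq y$ are
adjacent. The \emph{flip graph} $H$ of $(G,\chi)$ is obtained from $G$
by exchanging edges and non-edges in every heavy pair. Let
\[
p(X,Y)=\frac{|\{(x,y)\in X\times Y: xy\in E(H)\}|}{|X||Y|}\leq\frac12 .
\]

Suppose that $H$ is connected. A \emph{random $X$-geodesic} is obtained
by choosing $x,x'\in X$ independently and uniformly, and then choosing
uniformly a shortest path of $H$ from $x$ to $x'$. The \emph{profile} of
a vertex $v$ records, for every cell $X$,
\begin{itemize}
\item the number of $x\in X$ with $d_H(v,x)\leq t$, for each $t=0,\dots,n$;
\item the probability that $v$ lies on a random $X$-geodesic.
\end{itemize}
Profiles can be computed in polynomial time by counting shortest paths.
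The entries with $t=0$ determine the color of $v$. We say that $\chi$ is
\emph{stable} if $H$ is connected and vertices in the same cell have the
same profile. The entries with $t\leq1$ then give
\begin{equation}\label{eq:regular}
\mu_X(N_H(y))=p(X,Y)\qquad\text{for all cells $X,Y$ and all $y\in Y$.}
\end{equation}

The \emph{test matrices} of a stable coloring are the following $0/1$
matrices. For cells $X,Y$, the matrix $M_{X,Y}$ is indexed by
$X\times Y$ and marks the pairs adjacent in $H$. For a cell $X$ and
$1\leq t\leq n$, the matrix $M_{X,t}$ is indexed by $X\times X$ and
marks the pairs at distance at most $t$ in $H$. Every test matrix has
constant row sums and constant column sums.

Let $M$ be a nonconstant test matrix with row set $X$, and let $M_0$ be
obtained by subtracting the average entry of $M$ from all its entries.
The \emph{leading space} $L(M)\subseteq\mathbb R^X$ is the eigenspace of
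the largest eigenvalue of $M_0M_0^{T}$. For $x\in X$, let $\pi_M(x)$ be
the orthogonal projection onto $L(M)$ of the standard basis vector of
$x$.

\begin{lemma}\label{lem:rectangle}
Let $M$ be a test matrix indexed by $X\times Y$, with average entry $p$.
\begin{enumerate}[(1)]
\item If $M$ is nonconstant, then the vectors $\pi_M(x)$ span $L(M)$ and
are not all equal.
\item If $M$ takes a constant value $c\neq p$ on a nonempty set
$A\times B$, then $M$ is nonconstant and
$\dim L(M)\leq \big((c-p)^2\mu_X(A)\mu_Y(B)\big)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projections of a basis span $L(M)\neq\{0\}$. The columns of
$M_0$ sum to zero, so the all-ones vector lies in the kernel of
$M_0M_0^T$ and is orthogonal to $L(M)$. Hence $\sum_x\pi_M(x)=0$, and
these vectors cannot all be equal.

(2) The largest eigenvalue of $M_0M_0^T$ is at least
\[
\frac{(\mathbf 1_A^TM_0\mathbf 1_B)^2}{|A||B|}=(c-p)^2|A||B|.
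\]
All the eigenvalues are nonnegative. Their sum is the sum of the squares
of the entries of $M_0$, which is at most $|X||Y|$.
\end{proof}

\section{Stable colorings of graphs with bounded branch thinness}
\label{sec:structure}

This section is devoted to the following theorem. The layout is used
only in its proof, and the algorithm will never look for it.

\begin{theorem}\label{thm:structure}
Let $G$ be a graph with at least two vertices and a layout of width at
most $k$, and let $\chi$ be a stable coloring of $G$. Put
$\delta=1/(2k+4)$ if the layout is linear and $\delta=3^{-(k+1)}$
otherwise, and let $\eps=\delta/(40k^2)$. Then there is a nonconstant
test matrix $M$ with $\dim L(M)\leq 36k/\eps^2$.
\end{theorem}

The bound is $O(k^7)$ for linear layouts and $2^{O(k)}$ in general. We
keep the notation of the theorem throughout the section. Since $H$ is
connected, every cell $X$ has $p(X,Y)>0$ for some cell $Y$. For this
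$Y$, equation~\eqref{eq:regular} gives $1/|X|\leq p(X,Y)$. In
particular, every cell has at least two vertices.

\begin{lemma}\label{lem:dense}
Theorem~\ref{thm:structure} holds if $p(X,Y)\geq\eps$ for some cells $X,Y$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal branch with $\max\{\mu_X(S),\mu_Y(S)\}\geq1/3$. It
is a single vertex or the union of two smaller branches, so this maximum
is at most $2/3$. By symmetry, assume $\mu_Y(S)\geq 1/3$. As
$\mu_X(V\setminus S)\geq1/3$, there is an $S$-chain
$x_1\preceq_S\dots\preceq_S x_m$ in $X$ with $m\geq|X|/(3k)$.

Let $h=\lceil m/2\rceil$. In $G$, a vertex of $S$ adjacent to $x_h$ is
adjacent to all of $x_h,\dots,x_m$, and any other vertex of $S$ is
adjacent to none of $x_1,\dots,x_h$. One of the two cases holds for at
least half of $Y\cap S$. So $M_{X,Y}$ takes a constant value
$c\in\{0,1\}$ on a set $A\times B$ with $\mu_X(A)\geq1/(6k)$ and
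$\mu_Y(B)\geq1/6$. Since $\eps\leq p(X,Y)\leq 1/2$, we have
$|c-p(X,Y)|\geq\eps$, and Lemma~\ref{lem:rectangle} applies.
\end{proof}

From now on assume that $p(X,Y)<\eps$ for all cells $X,Y$. Then every
cell has more than $1/\eps$ vertices. Our aim is to show that the edges
of $H$ leaving any branch are dominated by a bounded number of vertices.
The difficulty is that the number of cells is unbounded, so the layout
could a priori be a poor one for $H$. We begin with the case in which
the flips cause no trouble.

\begin{lemma}\label{lem:dominate}
Let $S$ be a branch, $A\subseteq V\setminus S$ and $B\subseteq S$.
Suppose that, for each $y\in B$, the cell of $y$ forms a heavy pair with
all the cells meeting $A$ or with none of them. Then there is
$D\subseteq A$ with $|D|\leq2k$ such that every $y\in B$ with an
$H$-neighbor in $A$ has one in $D$.
\end{lemma}

\begin{proof}
Divide $A$ into at most $k$ $S$-chains, each listed in increasing order.
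The $G$-neighbors of $y\in B$ form a final segment of each list, so its
$H$-neighbors form a final or an initial segment. Let $D$ consist of the
first and the last vertex of each list.
\end{proof}

Fix a cell $X_0$ and write $\mu=\mu_{X_0}$. Every branch $S$ with
$\mu(S)\geq\delta$ contains a branch $S'$ with
\begin{equation}\label{eq:balanced}
\mu(S)/3\leq\mu(S')\leq2\mu(S)/3 .
\end{equation}
Indeed, a minimal $S'\subseteq S$ satisfying the first inequality
satisfies the second, because a single vertex has measure less than
$\eps$.

Choose branches $V=S_0\supset S_1\supset\dots\supset S_{k+1}$ such that
the \emph{layers}
\[
R_j=S_{j-1}\setminus S_j\quad(1\leq j\leq k+1),\qquad R_{k+2}=S_{k+1}
\]
all satisfy $\mu(R_j)\geq\delta$. In general this is done by
applying~\eqref{eq:balanced} $k+1$ times. For a linear layout, cut the
ordering into $k+2$ intervals, each with at least
$\lfloor|X_0|/(k+2)\rfloor\geq|X_0|/(2k+4)$ vertices of $X_0$.

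Call a cell $X$ \emph{spread} if $\mu_X(R_j)\geq\delta/2$ for every $j$.
Clearly $X_0$ is spread.

\begin{lemma}\label{lem:types}
Let $\mathcal F$ be a family of spread cells, let $U$ be its union, and
let $S$ be any branch. There is $D\subseteq U\setminus S$ with
$|D|\leq2k^2$ such that every vertex of $U\cap S$ with an $H$-neighbor
in $U\setminus S$ has one in $D$.
\end{lemma}

\begin{proof}
Define the \emph{type} of $X\in\mathcal F$ as the set of cells of
$\mathcal F$ that form a heavy pair with $X$. It is enough to show that
there are at most $k$ types. We can then apply Lemma~\ref{lem:dominate}
once for each type, with $B=U\cap S$ and with $A$ the set of vertices of
$U\setminus S$ whose cell has that type.

Suppose that $Z_1,\dots,Z_{k+1}\in\mathcal F$ have distinct types. There
is $\mathcal Y\subseteq\mathcal F$ with $|\mathcal Y|\leq k$ such that
the intersections $T_1,\dots,T_{k+1}$ of these types with $\mathcal Y$
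are still distinct: add one cell at a time, each separating two types
not yet separated. Renumber so that $|T_1|\geq\dots\geq|T_{k+1}|$.

For each $Y\in\mathcal Y$ choose $y_Y\in Y\cap S_{k+1}$.
By~\eqref{eq:regular}, the vertices of $Z_j$ with an $H$-neighbor among
the $y_Y$ have $\mu_{Z_j}$-measure less than $k\eps\leq\delta/2$. So
there is $x_j\in Z_j\cap R_j$ with no such neighbor. In $G$, the vertex
$x_j$ is adjacent to $y_Y$ exactly when $Y\in T_j$.

Two of these $k+1$ vertices, say $x_i$ and $x_j$ with $i<j$, lie in a
common $S_{k+1}$-chain. The branch $S_{j-1}$ contains
$S_{k+1}\cup\{x_j\}$ but not $x_i$, so we must have
$x_i\preceq_{S_{k+1}}x_j$. Hence $T_i\subseteq T_j$. Together with
$|T_i|\geq|T_j|$ this gives $T_i=T_j$, a contradiction.
\end{proof}

Two cells joined by edges of $H$ are distributed among the layers in
almost the same way. The next proof uses Lemma~\ref{lem:types} to
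prevent the errors from accumulating along a long sequence of cells.

\begin{lemma}\label{lem:spread}
Every cell is spread.
\end{lemma}

\begin{proof}
Say that two distinct cells $X,Y$ are adjacent if $p(X,Y)>0$. The
resulting graph on the cells is connected. Let $\mathcal F$ be the
family of cells that can be reached from $X_0$ by a path of spread
cells, and suppose that some cell is not in $\mathcal F$. Then some
$Y\notin\mathcal F$ is adjacent to some $X\in\mathcal F$. We will show
that $Y$ is spread, which is a contradiction.

Let $X_0,X_1,\dots,X_s=X$ be a shortest path inside $\mathcal F$, and
put $X_{s+1}=Y$. Choose $v_0\in X_0$ uniformly and, for $i=0,\dots,s$,
choose $v_{i+1}$ uniformly in $N_H(v_i)\cap X_{i+1}$.
By~\eqref{eq:regular}, every $v_i$ is uniformly distributed on $X_i$.
Fix a branch $S$, and say that a step of this walk \emph{crosses} if
exactly one of its ends is in $S$.

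Let $D$ be given by Lemma~\ref{lem:types} for $\mathcal F$ and $S$. If
one of the first $s$ steps crosses, then $v_i\in N_H(z)$ for some
$i\leq s$ and some $z\in D$. The cell $Z$ of $z$ belongs to
$\mathcal F$. Since our path is a shortest one in $\mathcal F$, we have
$p(X_i,Z)>0$ for at most three indices $i\leq s$. So one of the first
$s$ steps crosses with probability at most $2k^2\cdot3\eps$.

For the last step, apply Lemma~\ref{lem:dominate} with
$(A,B)=(X\setminus S,Y\cap S)$ and with $(A,B)=(Y\setminus S,X\cap S)$.
If this step crosses, then $v_{s+1}$ has an $H$-neighbor in the first
set obtained or $v_s$ has one in the second. This has probability at
most $4k\eps$. Altogether,
\[
|\mu_Y(S)-\mu(S)|=\big|\Pr[v_{s+1}\in S]-\Pr[v_0\in S]\big|
\leq 6k^2\eps+4k\eps\leq10k^2\eps .
\]
Each layer is a branch or the difference of two nested branches. Hence
$\mu_Y(R_j)\geq\delta-20k^2\eps=\delta/2$ for every $j$.
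\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first find a shortest path of $H$ that passes next to a positive
fraction of some cell. By~\eqref{eq:balanced}, there is a branch $S$
with $1/3\leq\mu(S)\leq2/3$. By Lemma~\ref{lem:spread}, we may apply
Lemma~\ref{lem:types} to $S$ and the family of all cells. Let $D$ be the
resulting set.

Let $P$ be a random $X_0$-geodesic. With probability at least $4/9$,
exactly one end of $P$ is in $S$, and then $P$ contains an $H$-neighbor
of a vertex of $D$. So some $z\in D$ satisfies
\[
\mathbb E\,|V(P)\cap N_H(z)|=\sum_{v\in N_H(z)}\Pr[v\in V(P)]
\geq\frac{2}{9k^2}.
\]
Let $Z$ be the cell of $z$. By stability, $\Pr[v\in V(P)]$ depends only
on the cell of $v$. By~\eqref{eq:regular}, the sum is therefore the same
for \emph{every} $z\in Z$. A vertex has at most three neighbors on a
shortest path, so every $z\in Z$ has a neighbor on $P$ with probability
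at least $2/(27k^2)$. This is more than $10\eps$, as $\delta\leq1/6$. By
averaging, there is a shortest path $u_0u_1\dots u_m$ of $H$ on which
more than $10\eps|Z|$ vertices of $Z$ have a neighbor.

Let $Z_i$ be the set of vertices of $Z$ whose first neighbor on this
path is $u_i$. Then $\mu_Z(Z_i)<\eps$ and $\sum_i\mu_Z(Z_i)>10\eps$.
Moreover, for $z\in Z_i$ and $z'\in Z_j$,
\begin{equation}\label{eq:distance}
|i-j|-2\leq d_H(z,z')\leq|i-j|+2 .
\end{equation}
Scan $Z_0,Z_1,\dots$ in order. Collect sets into $A_1$ until
$\mu_Z(A_1)\geq\eps$, skip two indices, collect $A_2$ in the same way,
skip two more indices, and collect $A_3$. Each $A_i$ has measure less
than $2\eps$, and the skipped sets have total measure less than $4\eps$,
so the process can be completed.

Let $a,\dots,b$ be the indices used for $A_2$, and put $t=b-a+2$.
By~\eqref{eq:distance}, any two vertices of $A_2$ are at distance at
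most $t$. A vertex of $A_1$ and a vertex of $A_3$ are at distance at
least $(b+3)-(a-3)-2>t$; in particular $t<n$. So $M_{Z,t}$ equals $1$ on
$A_2\times A_2$ and $0$ on $A_1\times A_3$. One of these two values
differs from the average entry by at least $1/2$, and
Lemma~\ref{lem:rectangle} gives $\dim L(M_{Z,t})\leq4/\eps^2$.
\end{proof}

\section{Algorithmic aspects of permutation groups}\label{sec:groups}

Let $\Gd$ be the class of finite groups whose nonabelian composition
factors all embed in $\Sym(d)$. It is closed under subgroups, quotients
and extensions. Permutation groups are given by generators, and cosets
by a representative and generators. Orbits, maximal blocks, images,
kernels and preimages under actions, and transversals of subgroups of
polynomial index can all be computed in polynomial time~\cite{Seress}.
We use three further results, in which $\omega=\omega(d)\geq1$ is
bounded by a polynomial in $d$.

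\begin{enumerate}[(G1)]
\item A primitive permutation group of degree $b$ in $\Gd$ has order at
most $b^{\omega}$ (Babai, Cameron and P\'alfy~\cite{BCP};
see~\cite{LS} for the growth of $\omega$).

\item The intersection of a coset of $\Gamma\leq\Sym(N)$, where
$\Gamma\in\Gd$, with a coset of an arbitrary subgroup of $\Sym(N)$ can
be computed in time $N^{O(\omega)}$ (the algorithm of Luks~\cite{Luks}
with the bound (G1); see also~\cite{LM}).

\item A finite subgroup of $GL_r(\mathbb C)$ has a permutation
representation of degree at most $c_0r^2$ with abelian kernel, where
$c_0$ is an absolute constant (Nikolov and Pyber~\cite{NP}). So it
belongs to $\Gd$ for $d=c_0r^2$.
\end{enumerate}

Fix $\Gamma\leq\Sym(\Omega)$ in $\Gd$, with $|\Omega|=N$. The group will
also act on sets that are too large to be listed, whose elements we call
\emph{objects}. The \emph{transporter}
$\Tr_\Gamma(a,a')=\{\gamma\in\Gamma:\gamma a=a'\}$ is empty or a left
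coset of the stabilizer of $a$. A $\Gamma$-set is \emph{explicit} if it
is listed together with the action of the generators. A \emph{string} is
a function $s$ on an explicit $\Gamma$-set, and $\Gamma$ acts on strings
by $(\gamma s)(\gamma i)=s(i)$. The permutations of the positions that
take one string to another form a coset or the empty set, so (G2)
computes transporters between strings.

\begin{lemma}\label{lem:families}
Let $I$ be a nonempty explicit $\Gamma$-set, and let $(a_i)_{i\in I}$
and $(a'_i)_{i\in I}$ be families of objects. Given all the transporters
$\Tr_\Gamma(a_i,a'_j)$, the set of $\gamma\in\Gamma$ with
$\gamma a_i=a'_{\gamma i}$ for every $i$ can be computed in time
$(N|I|)^{O(\omega)}$.
\end{lemma}

\begin{proof}
Let $K$ be the set of permutations of $\Omega\times I$ of the form
$(x,i)\mapsto(\gamma_ix,\tau i)$, with $\tau\in\Sym(I)$ and
$\gamma_i\in\Tr_\Gamma(a_i,a'_{\tau i})$. It is empty unless every orbit
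of objects occurs equally often in the two families. In that case it is
a coset of a direct product of wreath products $\Delta\wr\Sym(m)$, one
for each orbit, where $\Delta$ is the stabilizer of an object of the
orbit and $m$ is the number of occurrences. A representative and
generators are obtained from the data, because
$\Tr_\Gamma(a_i,a_l)=\Tr_\Gamma(a_l,a'_j)^{-1}\Tr_\Gamma(a_i,a'_j)$
whenever $\Tr_\Gamma(a_l,a'_j)\neq\emptyset$. Now use (G2) to intersect
$K$ with $\Gamma$, acting on both coordinates.
\end{proof}

The next lemma is a variant of results of Miller~\cite{Miller},
Schweitzer and Wiebking~\cite{SW} and Neuen~\cite{Neuen}, and it uses
their technique of bundling. We give a proof because our groups have
cyclic composition factors of unbounded order.

\begin{lemma}\label{lem:multisets}
Let $A$ and $A'$ be multisets of at most $m$ objects. Given
$\Tr_\Gamma(a,a')$ for all $a\in A$ and $a'\in A'$, one can compute
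$\Tr_\Gamma(A,A')$ in time $(mN)^{O(\omega^2)}$.
\end{lemma}

\begin{proof}
If all the given transporters of some object are empty, so is the
answer. Otherwise the data tell us which objects lie in a common orbit.
In each orbit fix $a_0\in A$, with stabilizer $\Delta$, and identify
each object $a$ of the orbit with the coset
$\Tr_\Gamma(a_0,a)\in\Gamma/\Delta$. These cosets are obtained as in the
previous proof, and they reveal the multiplicities. We treat each orbit
and each multiplicity separately, and intersect the answers by (G2). So
it suffices to compute $\Tr_\Gamma(J,J')$ for nonempty sets
$J,J'\subseteq\Gamma/\Delta$, where $\Gamma$ acts by left
multiplication.

\emph{Bundling.} Let $\Delta\leq\Sigma\leq\Gamma$. Denote by $J/\Sigma$
the set of left cosets of $\Sigma$ that contain a member of $J$. For
$i\in J/\Sigma$, let $J_i$ be the set of members of $J$ contained in
$i$. For $i=g\Sigma\in J/\Sigma$ and $j=g'\Sigma\in J'/\Sigma$ we have
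\[
\Tr_\Gamma(J_i,J'_j)=g'\,\Tr_\Sigma(g^{-1}J_i,\,g'^{-1}J'_j)\,g^{-1}.
\]
We call the transporters in $\Sigma$ on the right the \emph{inner
problems}, and $\Tr_\Gamma(J/\Sigma,J'/\Sigma)$ the \emph{outer
problem}. Their solutions give $\Tr_\Gamma(J,J')$. Indeed, if the outer
transporter is empty, then so is $\Tr_\Gamma(J,J')$. If it is
$\sigma\Gamma_1$, apply Lemma~\ref{lem:families} to $\Gamma_1$, with
$I=J/\Sigma$, $a_i=J_i$ and $a'_i=\sigma^{-1}J'_{\sigma i}$, and
multiply the result by $\sigma$ on the left. The required transporters
in $\Gamma_1$ come from those in $\Gamma$ by (G2).

\emph{Recursion.} Write $\Gamma^C$ for the group induced on an invariant
set $C$. Each instance carries a nonempty $\Gamma$-invariant set
$W\subseteq\Omega$ such that $\Delta^C=\Gamma^C$ for
$C=\Omega\setminus W$. Initially $W=\Omega$.

\emph{Case 1: $|W|=1$.} Then $\Gamma$ is faithful on $C$, so
$\Delta=\Gamma$ and the answer is $\Gamma$.

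\emph{Case 2: $W$ is the disjoint union of nonempty invariant sets $W_1$
and $W_2$.} Let $\Sigma$ be the preimage in $\Gamma$ of
$\Delta^{C\cup W_1}$, and bundle. The outer problem is an instance for
the groups $\Delta^{C\cup W_1}\leq\Gamma^{C\cup W_1}$ with the set
$W_1$, whose answer we pull back to $\Gamma$. The inner problems are
instances for $\Delta\leq\Sigma$ with the set $W_2$.

\emph{Case 3: $\Gamma$ is transitive on $W$ and $|W|\geq2$.} Take a
system of $b\geq2$ blocks of $W$ on which $\Gamma$ acts primitively. Let
$\Psi$ be the kernel of this action, let $\Delta_0=\Delta\cap\Psi$, and
let $\Sigma$ be the preimage in $\Psi$ of $\Delta_0^C$. By (G1), both
$|\Gamma:\Psi|$ and $|\Delta:\Delta_0|$ are at most $b^\omega$. Also,
\[
|\Psi:\Sigma|=|\Psi^C:\Delta_0^C|\leq|\Gamma^C:\Delta_0^C|
=|\Delta^C:\Delta_0^C|\leq b^\omega .
\]
Replace each member of $J$ and $J'$ by the cosets of $\Delta_0$ that it
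contains. This does not change the transporter, and it multiplies $|J|$
and $|J'|$ by at most $b^\omega$. Now bundle with respect to $\Sigma$.
Since $|\Gamma:\Sigma|\leq b^{2\omega}$, we can list $\Gamma/\Sigma$ and
solve the outer problem directly, as a problem on strings. The inner
problems are instances for $\Delta_0\leq\Sigma$ with the set $W$, and
the orbits of $\Sigma$ in $W$ have size at most $|W|/b$.

\emph{Running time.} Give an instance the weight
$|J||J'|\sum_O|O|^{2\omega+1}\geq1$, where $O$ runs over the orbits of
$\Gamma$ in $W$. The total weight of the recursive calls of an instance
is at most its own weight. In Case~2, the orbits in $W_1$ pay for the
outer problem and those in $W_2$ pay for the inner ones. In Case~3, the
total is at most
\[
b^{2\omega}|J||J'|\cdot|W|\,(|W|/b)^{2\omega}=|J||J'||W|^{2\omega+1}.
\]
Case~3 is always followed by Case~2, which makes $W$ smaller, so the
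depth is at most $2N$. The initial weight is at most
$m^2N^{2\omega+1}$. It bounds the number of instances at each depth, and
also the sizes of all the sets $J,J'$ that occur. Each instance
therefore takes time $(mN)^{O(\omega^2)}$ apart from its recursive
calls, and the lemma follows.
\end{proof}

\section{Solving the isomorphism problem on graphs with bounded thinness}
\label{sec:algo}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only two colored graphs
$G$ and $G'$ on $n$ vertices, decides whether they are isomorphic. For
every $k\geq2$, it runs in time $n^{k^{O(1)}}$ if $\thin(G)\leq k$, and
in time $n^{2^{O(k)}}$ if $\bthin(G)\leq k$. Within the same bounds one
can find an isomorphism, if there is one, and generators of $\Aut(G)$.
\end{theorem}

\begin{proof}
Fix an integer $r\geq1$ and let $d=c_0r^2$. We describe a recursive
procedure for the following problem. It runs in time $n^{r^{O(1)}}$, and
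it either answers correctly or aborts.

\medskip
\noindent\textsc{Isomorphism up to renaming colors}\\
\emph{Instance:} Graphs $G,G'$, colorings $\chi,\chi'$ with values in a
set $\Omega$ of size at most $n$, and a group $\Gamma\leq\Sym(\Omega)$
in $\Gd$.\\
\emph{Find:} The set $\Tr_\Gamma(\chi,\chi')$ of all $\gamma\in\Gamma$
for which some isomorphism $\varphi\colon G\to G'$ satisfies
$\chi'(\varphi v)=\gamma\chi(v)$ for every $v$.
\medskip

This set is a transporter for the action of $\Gamma$ on the isomorphism
types of $\Omega$-colored graphs. The original problem is the case of
the trivial group. In size and time bounds, $n$ always refers to the
original input.

\emph{Recoloring.} We will use the following operation twice. Let
$\Gamma^+\in\Gd$ be a permutation group on a set $\Omega^+$ of size
$n^{O(1)}$, and let $\psi,\psi'$ be colorings of $G,G'$ whose colors are
strings on $\Omega^+$. To compute $\Tr_{\Gamma^+}(\psi,\psi')$, first
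use Lemma~\ref{lem:multisets} to find the transporter from the set
$\Omega_1=\psi(V(G))$ to the set $\psi'(V(G'))$. If it is empty, we are
done. If it is $\sigma\Gamma_1$, make one recursive call, with the
colorings $\psi$ and $\sigma^{-1}\psi'$ and the group
$\Gamma_1^{\Omega_1}$. Pull its answer back to $\Gamma_1$ and multiply
by $\sigma$ on the left.

\medskip

Let $H,H'$ be the flip graphs of the instance. Renaming colors affects
neither the flip graph nor stability. So we return the empty set if $G$
and $G'$ have different orders, if exactly one of $H,H'$ is connected,
or if exactly one of $\chi,\chi'$ is stable. For one-vertex graphs the
answer is the transporter between the two colors. Three cases remain.

\emph{Case 1: $H$ and $H'$ are disconnected.} For every component $C$ of
$H$ and every component $C'$ of $H'$, call the procedure on the induced
colored subgraphs $G[C]$ and $G'[C']$, with the group $\Gamma$. By
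Lemma~\ref{lem:multisets}, compute the transporter between the two
multisets of isomorphism types of these subgraphs. Intersect it with the
transporter between the strings on $\Omega\times\Omega$ that mark the
heavy pairs of $G$ and of $G'$, and return the result.

Every element of $\Tr_\Gamma(\chi,\chi')$ lies in this intersection.
Conversely, for $\gamma$ in the intersection, the isomorphisms between
matched components combine into a bijection $\varphi$ with
$\chi'\varphi=\gamma\chi$. Two vertices in different components of $H$
are adjacent in $G$ exactly when their cells form a heavy pair, and the
same holds in $G'$. So $\varphi$ is an isomorphism.

\emph{Case 2: $H$ and $H'$ are connected, and the colorings are not
stable.} Let $\psi$ and $\psi'$ assign to each vertex its profile,
regarded as a string on $\Omega\times\{0,\dots,|V(G)|,*\}$, where $*$
indexes the probabilities and unused colors get zeros. The group
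$\Gamma$ acts on the first coordinate. Profiles determine colors, are
preserved by isomorphisms, and are permuted accordingly when the colors
are renamed. Hence $\Tr_\Gamma(\chi,\chi')=\Tr_\Gamma(\psi,\psi')$, and
we recolor. The coloring $\psi$ has more cells than $\chi$.

\emph{Case 3: both colorings are stable.} Index the test matrices by
pairs of colors $(a,b)$ and by pairs $(a,t)$, where $a$ is the color of
the rows. The group $\Gamma$ acts on all such pairs. Call an index $i$
\emph{useful} for $G$ if its matrix $M_i$ exists, is nonconstant, and
has $\dim L(M_i)\leq r$. If there is no useful index, abort the whole
computation. For useful $i$, write $\pi_i=\pi_{M_i}$ and let $P_i$ be
the image of $\pi_i$. Define $\pi'_i$ and $P'_i$ for $G'$ in the same
way.

A \emph{congruence} between two such sets of vectors is a bijection that
preserves inner products. It extends to a linear isometry between their
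spans, so it is determined by the images of at most $r$ vectors. The
inner products are the entries of the projection matrix onto an
eigenspace of a rational matrix. They are algebraic numbers that can be
computed and compared exactly in polynomial time, using factorization of
the characteristic polynomial~\cite{LLL}. So all congruences between two
of the sets can be listed in time $n^{O(r)}$.

Consider the string that gives the congruence class of $P_i$ at each
useful index $i$ and is blank at the other indices, and the
corresponding string for $G'$. Their transporter contains
$\Tr_\Gamma(\chi,\chi')$. If it is empty, we are done. If it is
$\sigma\Gamma_1$, replace $\chi'$ by $\sigma^{-1}\chi'$ and $\Gamma$ by
$\Gamma_1$, and multiply the final answer by $\sigma$ on the left. Now
both graphs have the same set $I$ of useful indices, $I$ is
$\Gamma$-invariant, and $P_i$, $P'_i$ and $P_{\gamma i}$ are congruent
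for all $i\in I$ and $\gamma\in\Gamma$.

Choose one representative of each congruence class, and let $Q_i$ be the
one for $P_i$, so that $Q_{\gamma i}=Q_i$. Fix congruences
$f_i\colon P_i\to Q_i$ and $f'_i\colon P'_i\to Q_i$. Let $K_i$ be the
group of congruences of $Q_i$ onto itself. It is a finite linear group
of degree at most $r$, so $K_i\in\Gd$ by (G3). Put
\[
\Omega^+=\Omega\,\sqcup\,\{(i,q):i\in I,\ q\in Q_i\},
\]
and let $\Gamma^+$ consist of the permutations
\[
a\mapsto\gamma a,\qquad(i,q)\mapsto(\gamma i,\kappa_iq),
\qquad\text{where $\gamma\in\Gamma$ and $\kappa_i\in K_i$.}
\]
Restriction to $\Omega$ maps $\Gamma^+$ onto $\Gamma$ with kernel
$\prod_iK_i$, so $\Gamma^+\in\Gd$. For $v\in V(G)$, let $\psi(v)$ be the
characteristic string of the set
\[
\{\chi(v)\}\cup\{(i,f_i\pi_i(v)): i\in I\text{ has first coordinate }\chi(v)\}.
\]
Define $\psi'$ likewise, using $\chi'$, $f'_i$ and $\pi'_i$.

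We claim that $\Tr_\Gamma(\chi,\chi')$ is the restriction to $\Omega$ of
$\Tr_{\Gamma^+}(\psi,\psi')$. The restriction is contained in
$\Tr_\Gamma(\chi,\chi')$ because the new colors record the old ones.
Conversely, let $\varphi$ be an isomorphism with
$\chi'\varphi=\gamma\chi$. It carries $M_i$ to the test matrix of $G'$
with index $\gamma i$. So it induces a congruence
$\varphi_i\colon P_i\to P'_{\gamma i}$ with
$\varphi_i\pi_i(v)=\pi'_{\gamma i}(\varphi v)$. The element of
$\Gamma^+$ given by $\gamma$ and
$\kappa_i=f'_{\gamma i}\varphi_if_i^{-1}$ takes $\psi(v)$ to
$\psi'(\varphi v)$ for every $v$. This proves the claim, and we recolor.
By Lemma~\ref{lem:rectangle}(1), the coloring $\psi$ has more cells than
$\chi$.

\emph{Running time.} The quantity $2|V(G)|$ minus the number of cells of
$\chi$ is positive and decreases in every recursive call, so the depth
is less than $2n$. The sets $V(G)\times V(G')$ of the calls at a given
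depth are pairwise disjoint, so there are at most $2n^3$ calls in all.
Each takes time $n^{O(r+\omega^2)}=n^{r^{O(1)}}$ apart from its
recursive calls.

Run the procedure for $r=1,2,4,\dots$ until it does not abort. In every
call, the first graph is an induced subgraph of the original $G$. By
Proposition~\ref{prop:classes}(1) and Theorem~\ref{thm:structure}, we
stop with $r=O(k^7)$ if $\thin(G)\leq k$, and with $r=2^{O(k)}$ if
$\bthin(G)\leq k$. Finally, an isomorphism and generators of $\Aut(G)$
are found by polynomially many tests in which some vertices receive
individual colors~\cite{Mathon}. These tests leave the underlying graphs
unchanged.
\end{proof}

The same three cases describe the symmetries of the graphs.

\begin{theorem}\label{thm:aut}
Let $k\geq2$. Every nonabelian composition factor of $\Aut(G)$ is an
alternating group or embeds in $\Sym(d)$, where $d=O(k^{14})$ if
$\thin(G)\leq k$, and $d=2^{O(k)}$ if $\bthin(G)\leq k$.
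\end{theorem}

\begin{proof}
Let $r$ be the bound of Theorem~\ref{thm:structure} and $d=c_0r^2$. We
prove the statement for the group $\Aut(G,\chi)$ of color-preserving
automorphisms, by induction on $2|V|$ minus the number of cells. It is
trivial for one vertex. If the flip graph is disconnected, the argument
of Case~1 shows that $\Aut(G,\chi)$ is a direct product of groups
$\Aut(G[C],\chi|_C)\wr\Sym(m)$, where the sets $C$ are components of the
flip graph. If it is connected and $\chi$ is not stable, then coloring
by profiles adds cells and does not change the group.

If $\chi$ is stable, let $M$ be given by Theorem~\ref{thm:structure}.
The group $\Aut(G,\chi)$ acts linearly on $L(M)$, and its image belongs
to $\Gd$ by (G3). By Lemma~\ref{lem:rectangle}(1), the kernel is
$\Aut(G,\psi)$, where $\psi$ is the strictly finer coloring obtained by
splitting the row cell of $M$ according to $\pi_M$. In each case the
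induction hypothesis completes the proof.
\end{proof}

In particular, for fixed $k$ and every sufficiently large prime $q$, no
$k$-thin graph has $PSL_2(q)$ as its automorphism group.

\section{Other methods and other width parameters}\label{sec:limits}

For interval graphs~\cite{Laubner} and for graphs of bounded
rank-width~\cite{GN}, isomorphism is decided by the Weisfeiler--Leman
refinement algorithm of some fixed dimension, with no group theory. This
fails for bounded thinness.

\begin{proposition}\label{prop:wl}
For every $\ell$, there are nonisomorphic colored graphs of proper
thinness at most $32$ that the $\ell$-dimensional Weisfeiler--Leman
algorithm does not distinguish.
\end{proposition}

\begin{proof}
The construction of Cai, F\"urer and Immerman~\cite{CFI}, applied to a
large square grid (see~\cite{Furer,DR}), gives two nonisomorphic colored
graphs that the algorithm does not distinguish and that have the
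following form. Their cells $C_{i,j}$ are indexed by the grid, each cell
is an independent set of at most $8$ vertices, and edges occur only
between cells that are adjacent in the grid. In both graphs, add all
edges between $C_{i,j}$ and $C_{i+1,l}$ whenever $l<j$. These pairs of
cells had no edges and are determined by the colors, so the graphs
remain nonisomorphic and indistinguishable.

Number the vertices of each cell, and order all vertices
lexicographically by $i$, $j$ and number. Let the class of a vertex be
given by its number and the parities of $i$ and $j$. There are at most
$32$ classes. Suppose that $u<v<w$, that $u\in C_{i,j}$ and $v$ are in
one class, and that $uw$ is an edge. Then $w\notin C_{i,j+1}$, because
$v$ comes after that cell. So $w\in C_{i+1,l}$ with $l\leq j$. It
follows that $v\in C_{i,j'}$ with $j'>j$, and $vw$ is one of the added
edges. The condition for the reverse order follows by rotating the grid
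by a half turn.
\end{proof}

In~\cite{BE}, thinness is compared with pathwidth, cutwidth, treewidth,
clique-width, boxicity and (linear) mim-width. Theorem~\ref{thm:main}
applies when any of the first four is bounded. The remaining ones are
lower bounds for the thinness, and bounding them does not help.
Isomorphism is GI-complete, that is, polynomially equivalent to the
general problem, on grid intersection graphs~\cite{Uehara}, which have
boxicity at most two.

For linear mim-width, recall the standard reduction that subdivides
every edge of a graph once and then takes the complement. An induced
matching of size four across any cut of the resulting graph would give a
cycle of length four in the subdivided graph, which has none. So
isomorphism is GI-complete on graphs of linear mim-width at most three.
Bonomo-Braberman, Brettell, Munaro and Paulusma~\cite{BBMP} asked for
natural problems that are NP-complete for bounded mim-width and
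polynomial for bounded thinness. Isomorphism gives such a separation,
with GI-completeness in place of NP-completeness.

\section{Conclusions and open problems}\label{sec:conc}

We have shown that isomorphism is polynomial on every class of bounded
thinness, and more generally of bounded branch thinness, without
computing any representation. The exponent we obtain is large, and we
have not tried to optimize it. The following questions remain.

\begin{itemize}
\item Is isomorphism fixed-parameter tractable with respect to thinness,
or at least proper thinness? This is known for treewidth~\cite{LPPS} and
for the leafage of chordal graphs~\cite{ANPZ,AH}.

\item Can a canonical form of a $k$-thin graph be computed in polynomial
time for fixed $k$?

\item Which groups are automorphism groups of $k$-thin graphs?
Theorem~\ref{thm:aut} restricts only their composition factors.

\item What is the least $k$ for which the Weisfeiler--Leman dimension of
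colored $k$-thin graphs is unbounded? It lies between $2$ and $32$.
\end{itemize}

\end{document}
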